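\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\oM}{\overline{M}}
\newcommand{\xist}{\xi_{\mathrm{st}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[The Weinstein conjecture for subcritical sums]{The Weinstein
conjecture for subcritical sums and for sums with exotic contact spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
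If a contact connected sum has a Reeb flow without contractible periodic
orbits, then one summand is a homotopy sphere all of whose Liouville
fillings are balls with vanishing symplectic cohomology. We prove this
without topological hypotheses, and we extend it to sums along isotropic
submanifolds of any subcritical dimension.
\end{abstract}

\maketitle

\section{Introduction}
The Weinstein conjecture predicts a periodic orbit for every Reeb flow on
a closed contact manifold. A contact manifold is called \emph{hypertight}
if some contact form on it has no \emph{contractible} periodic Reeb orbit,
so the conjecture holds wherever hypertightness fails. In dimension three
it is a consequence of Hofer's work~\cite{hofe93} that a hypertight
connected sum has the standard contact sphere as a summand.

From now on, contact manifolds are closed, cooriented and of dimension
$2n+1\geq 5$, and $M_1,M_2$ denote connected ones. In these dimensions the
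following is known~\cite{geze16}.

\begin{thm}[Geiges--Zehmisch]
\label{thm:GZ}
If $M_1\# M_2$ is hypertight and has non-trivial fundamental group or
torsion-free homology, then one summand is homeomorphic to~$S^{2n+1}$.
\end{thm}

Ghiggini, Niederkr\"uger and Wendl~\cite{gnw16} proved a related statement
in dimension five. They also found contractible orbits after every
subcritical surgery whose belt sphere is not null-bordant.

Theorem~\ref{thm:GZ} needs a topological hypothesis, and it says nothing
about the contact structure on the spherical summand. Even without the
hypothesis, it would not produce an orbit on the connected sum with an
exotic contact sphere. Our first result addresses both points. For a
Liouville domain $X$ we write $SH^*(X)$ for the integral symplectic
cohomology generated by contractible orbits, and
$c\co H^*(X)\rightarrow SH^*(X)$ for the canonical map.

\begin{thm}
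\label{thm:connected}
If $M_1\# M_2$ is hypertight, then one of the summands, call it~$\Sigma$,
has all of the following properties:
\begin{itemize}
\item[(a)] $\Sigma$ is homeomorphic to~$S^{2n+1}$.
\item[(b)] Every Liouville filling $X$ of $\Sigma$ is diffeomorphic to a
ball and has $SH^*(X)=0$.
\item[(c)] Every Reeb flow on $\Sigma$ has a periodic orbit.
\end{itemize}
\end{thm}

For the standard sphere, (b) consists of the theorems of
Eliashberg--Floer--McDuff~\cite{mcdu91} and Seidel--Smith~\cite{seid08},
and exotic contact spheres are often recognised by violating one of them.
For example, let $M_1$ be any contact manifold that is not a homotopy
sphere. Let $M_2$ be one of Ustilovsky's exotic spheres~\cite{usti99}, or
the boundary of one of McLean's Stein balls with non-zero symplectic
cohomology~\cite{mcle09}. Then every Reeb flow on $M_1\# M_2$ has a
contractible periodic orbit. For some classes of summands we recover the
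full three-dimensional conclusion.

\begin{cor}
Suppose that $M_1\# M_2$ is hypertight, and that each summand which is a
homotopy sphere is either flexibly fillable or the link of an isolated
hypersurface singularity. Then one summand is contactomorphic to
$(S^{2n+1},\xist)$.
\end{cor}

\begin{proof}
The Milnor fibre of a singular point has homology in the middle dimension,
so by (b) the summand $\Sigma$ is not the link of such a point. Hence it
has a flexible filling. This is a ball by~(b), and a flexible Weinstein
ball is deformation equivalent to the standard one
\cite[Chapter~14]{ciel12}.
\end{proof}

Many summands force an orbit whatever the other summand may be.

\begin{thm}
\label{thm:universal}
Let $M_1$ have a Liouville filling $X$ such that
$\pi_1(M_1)\rightarrow\pi_1(X)$ is injective and
$c\co H^*(X)\rightarrow SH^*(X)$ is not an isomorphism. Unless $X$ is a
ball with $SH^*(X)=0$, there is no $M_2$ for which $M_1\# M_2$ is
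hypertight.
\end{thm}

This applies to every flexibly fillable $M_1$ other than
$(S^{2n+1},\xist)$, since flexible domains have vanishing symplectic
cohomology, see~\cite{musi18}.

Theorem~\ref{thm:connected} is the case of a point in a result about
sums along submanifolds. Let $Q$ be a closed manifold with isotropic
embeddings into $M_1$ and $M_2$, together with an isomorphism of the
conformal symplectic normal bundles. We write $M_1\#_Q M_2$ for Avdek's
Liouville connected sum~\cite{avde21} along a ribbon of~$Q$; see
Section~\ref{subsection:handle}. The sum is called \emph{subcritical} if
$\dim Q<n$.

\begin{thm}
\label{thm:sum}
Let $M=M_1\#_Q M_2$ be a hypertight subcritical sum with $Q$ connected.
Then one of the summands $M_i$ has both of the following properties:
\begin{itemize}
\item[(a)] The groups $\pi_1(Q)$ and $\pi_1(M_i)$ have the same image in
$\pi_1(M)$, and $H_j(Q;\Z)\rightarrow H_j(M_i;\Z)$ is onto for $j\leq n$.
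\item[(b)] If $M_i$ is simply connected, then it is not hypertight, and
each Liouville filling $X$ of $M_i$ is simply connected, with $SH^*(X)=0$
and $H_*(Q;\Z)\rightarrow H_*(X;\Z)$ onto.
\end{itemize}
\end{thm}

If $Q$ is simply connected, the hypothesis in (b) follows from~(a). As an
example, if $H_n(M_1)$ and $H_n(M_2)$ are both non-zero, then all
subcritical sums of $M_1$ and $M_2$ satisfy the Weinstein conjecture. The
range $\dim Q<n$ is optimal (Remark~\ref{rem:critical}). For
non-separating sums there are no exceptions. When $Q$ is a point this was
shown in \cite{geze16} and~\cite{gnw16}.

\begin{thm}
\label{thm:self}
A subcritical sum of a connected contact manifold with itself, along two
disjoint copies of~$Q$, is never hypertight.
\end{thm}

We do not prove that the summand $\Sigma$ in Theorem~\ref{thm:connected}
is always the standard contact sphere. Remark~\ref{rem:limits} explains
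what this would entail.

\vspace{1mm}

The arguments in \cite{geze16,gnw16} fill the belt sphere with holomorphic
discs. We use Floer cohomology instead. Suppose $M=M_1\# M_2$ is
hypertight, and join two half-symplectisations of $M$ by a $1$-handle. The
symplectic cohomology of the result contains two complementary
idempotents, one for each half. The boundary
\[ (M_2\# M_1)\#(M_2\# M_1)=M_2\#(M_1\# M_2)\# M_1\]
contains a third copy of $M$, which meets both halves. Since this copy is
hypertight, its contact form can be inflated without changing Floer
cohomology. This allows us to restrict Floer classes, multiplicatively, to
ordinary cohomology classes of the middle copy. That copy is connected, so
one idempotent restricts to zero, and the corresponding summand has no
topology. To obtain (b) we replace a half-symplectisation by a filling of
a summand.

The change of brackets is borrowed from Mazur's swindle~\cite{mazu59}. The
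idempotents come from Cieliebak's theorem on subcritical
handles~\cite{ciel02}, of which we prove the version we need. Floer theory
with hypertight negative ends appears in the work of
Albers--Fuchs--Merry~\cite{afm15} and Cieliebak--Oancea~\cite{cioa18}.
When each summand is known to be fillable or hypertight, statements like
(b) can be extracted from these tools directly. The inflation argument is
what allows the other summand to be arbitrary.

\section{Subcritical sums}
We regard the negative end $(0,1]\times\partial_-X$ of a Liouville
cobordism $(X,\lambda)$ as part of~$X$. The completion is written~$\hX$,
and its Liouville flow~$\phi^t$. The \emph{cone} over a subset of
$\partial_+X$ is the union of the flow lines through it.

\subsection{The model handle}
\label{subsection:handle}
Let $Q$ be closed of dimension $q<n$, not necessarily connected. Consider
two disjoint isotropic copies of $Q$ in $\partial_+X$ whose conformal
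symplectic normal bundles are both identified with a bundle~$E$. A small
disc bundle $V\subset T^*Q\oplus E$ carries a Liouville form $\lambda_V$
whose Liouville vector field $Y_V$ vanishes on $Q$ and contracts $V$ to
$Q$ in backward time. By the isotropic neighbourhood theorem
\cite[Section~2.5]{geig08}, we may choose the contact form such that each
copy of $Q$ has a neighbourhood
$(V\times[-\varepsilon,\varepsilon],\rmd z+\lambda_V)$.

Equip $V\times\R^2$ with the Liouville form and vector field
\[ \lambda=\lambda_V-v\,\rmd w-2w\,\rmd v,\qquad
Y=Y_V-v\,\partial_v+2w\,\partial_w.\]
On $\{v=\mp1\}$ the form restricts to $\lambda_V\pm\rmd w$, which matches
the two neighbourhoods. The handle of~\cite{avde21} is a neighbourhood in
$\{|v|\leq1\}$ of the \emph{core}
\[ \gamma=Q\times[-1,1]\times\{0\},\]
with $Y$ pointing outwards along its free boundary. Attaching it to $X$
gives a Liouville cobordism~$W$, and $\partial_+W$ is by definition the
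sum along~$Q$. For $q=0$ this is the Weinstein $1$-handle. The handle can
be made arbitrarily thin without changing $\hW$ or the contact manifold
$\partial_+W$. From the model we read off the following.
\begin{itemize}
\item[(H1)] $W$ deformation retracts onto $X\cup\gamma$, and
$\hW\setminus(X\cup\gamma)$ is contained in the cone over~$\partial_+W$.
\item[(H2)] The flow defines a contact embedding
$\iota\co\partial_+X\setminus(Q\sqcup Q)\rightarrow\partial_+W$ with
$\iota^*\lambda\geq\lambda$. It is the identity away from the handle.
\end{itemize}

Let $\oM=M_1\cup_QM_2$. The trace of the sum $M_1\#_QM_2$ is homotopy
equivalent to~$\oM$, and it is obtained from $M_1\#_QM_2$ by attaching
cells of dimension at least $2n+1-q\geq3$. This gives a collapsing map
$p\co M_1\#_QM_2\rightarrow\oM$, which is an isomorphism on~$\pi_1$.

\subsection{Reeb chords}
A \emph{chord} of a submanifold is a Reeb trajectory of positive length
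with both ends on it.

\begin{lem}
\label{lem:chords}
Let $P$ be a closed isotropic submanifold of dimension less than~$n$.
After a $C^\infty$-small conformal change of the contact form, supported
away from~$P$, there are no chords of~$P$.
\end{lem}

\begin{proof}
This is the usual general position argument, cf.~\cite{ciel02}. It
suffices to exclude chords with no interior point on~$P$. Such a chord is
injective in its interior and leaves a fixed small flow box around~$P$.
Changing the form near an interior point outside the box moves the end
point in any direction transverse to the flow. By the Sard--Smale theorem,
for a generic change these chords lie in a manifold of dimension
$(2\dim P+1)-(2n+1)<0$.
\end{proof}

Suppose that $X=X_1\sqcup X_2$, with one copy of $Q$ in each
$\partial_+X_i$. We always apply the lemma to both copies before attaching
the handle. The Reeb flow then extends each neighbourhood
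$V\times[-\varepsilon,\varepsilon]$ to a strict contact immersion of
$V\times\R$ that is injective on $Q\times\R$. Extending equivariantly
under the Liouville flows, we immerse a neighbourhood of $Q\times\R^2$ in
the model into~$\hW$. This immersion is injective on $Q\times\R^2$, since
it maps $\{v<0\}$, $\{v>0\}$ and $\{v=0\}$ into $\hX_1$, $\hX_2$ and the
complement of these, respectively. Hence:
\begin{itemize}
\item[(H3)] For each compact $D\subset\R^2$ there is a neighbourhood $V'$
of $Q$ in $V$ such that $V'\times D$ is symplectically embedded in~$\hW$,
compatibly with the handle. There the Liouville coordinate of $X$ is
$r=1/|v|$.
\end{itemize}

\subsection{The symplectic cobordism}
\label{subsection:cobordism}
Let $M=M_1\#_QM_2$ be a hypertight subcritical sum. For $i=1,2$ we choose
a Liouville cobordism $X_i$ with $Q\subset\partial_+X_i$, and a compact
connected set $K_i\subset X_i$ containing~$Q$, in one of two ways.

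\vspace{1mm}

\emph{Type A.} Here $\partial_+X_i=M_i$. Either $X_i$ is a Liouville
domain and $K_i=X_i$, or $M_i$ is hypertight, $X_i$ is its
half-symplectisation, and $K_i=M_i$.

\vspace{1mm}

\emph{Type B.} Let $Q_i'\subset M_i$ be a Reeb push-off of~$Q$. Choose
open tubular neighbourhoods $\nu_i'\Subset\nu_i$ of $Q_i'$ with closures
disjoint from~$Q$. Inside $\nu_i'$, sum $M_i$ along $Q_i'$ with a spare
copy of~$M_{3-i}$. The result is contactomorphic to~$M$. Let $X_i$ be its
half-symplectisation, and $K_i=M_i\setminus\nu_i\subset\partial_+X_i$.

\vspace{1mm}

Now attach a thin handle to $X_1\sqcup X_2$ along the two copies of~$Q$.
We call the result $W$ and put
\[ N=\partial_+W,\qquad Z=X_1\cup\gamma\cup X_2,\qquad
K=K_1\cup\gamma\cup K_2.\]
The set $K$ is compact and connected.

The contact manifold $N$ arises from $M_1\sqcup M_2$ and the spare copies
by at most three sums, which take place in disjoint regions. We may
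perform the sum of $M_1$ and $M_2$ first. Thus $N$ is also obtained by
summing $M$ with the spare copies along the subcritical isotropic
submanifold $P=\bigcup Q_i'\subset M$. (The union is over the indices of
type~B and may be empty.) By (H2) we have a contact embedding
\[ \iota\co M\setminus P\longrightarrow N\]
such that, for any contact forms $\alpha$ on $M$ and $\beta$ on~$N$,
\begin{equation}
\label{eqn:bounded}
\inf_{M\setminus P}\,\iota^*\beta/\alpha>0.
\end{equation}

Let $C=M\setminus\bigcup\nu_i'$, a compact subset of $M\setminus P$. Let
$B$ be the closure of $N\setminus\iota(C)$. Then $B$ lies in the
boundaries of the $X_i$ of type~B, away from $K_i$ and from the last
handle. Therefore
\begin{equation}
\label{eqn:shadow}
\text{the cone over $B$ is closed in $\hW$ and disjoint from $K$.}
\end{equation}

\begin{lem}
\label{lem:injective}
The inclusions $X_i\rightarrow W$ and the map
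$\iota\co M\setminus P\rightarrow W$ are injective on $\pi_1$ in each of
the following cases:
\begin{itemize}
\item[(i)] Both $X_i$ are of type~B.
\item[(ii)] $Q$ is connected, and $\pi_1(M_i)=1$ whenever $X_i$ is of
type~A.
\item[(iii)] $Q$ is a point, and $\pi_1(M_i)\rightarrow\pi_1(X_i)$ is
injective whenever $X_i$ is of type~A.
\end{itemize}
\end{lem}

\begin{proof}
Note that $\pi_1(M\setminus P)=\pi_1(M)$ and $W\simeq X_1\cup_QX_2$. In
case~(i), the collapsing maps of the two $X_i\simeq M$ combine to a map
$W\rightarrow\oM$. Its composition with each of the three maps is an
isomorphism on~$\pi_1$.

In case (ii) we may now assume that $X_1$ is of type~A. Then $\pi_1(Q)$
maps trivially to $\pi_1(M)$ and to both $\pi_1(X_i)$, so
$\pi_1(W)=\pi_1(X_1)*\pi_1(X_2)$. If $X_2$ is of type~A, then $\pi_1(M)$
is trivial. Otherwise $\iota$ maps it isomorphically to the second factor.

In case (iii), $\iota_*$ is the free product of the injections
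$\pi_1(M_i)\rightarrow\pi_1(X_i)$.
\end{proof}

From here on we assume that we are in one of these cases.

\subsection{Inflating the middle copy}

\begin{prop}
\label{prop:inflate}
Given a contact form $\beta$ on $N$ and numbers $\ell,T>0$, there is a
smooth, pointwise non-decreasing family $\beta_s$, $s\in[0,1]$, of contact
forms on $N$ such that
\begin{itemize}
\item[(i)] $\beta_0\leq\beta$ on $N$, and $\beta_1\geq T\beta$
on~$\iota(C)$;
\item[(ii)] the periodic Reeb orbits of $\beta_s$ that have period at most
$\ell$ and are contractible in $W$ are independent of~$s$, as are their
periods.
\end{itemize}
\end{prop}

\begin{proof}
Take a contact form $\alpha$ on $M$ without contractible periodic orbits.
By \eqref{eqn:bounded} we can scale it such that
$2\alpha\leq\iota^*\beta$. Apply Lemma~\ref{lem:chords} to~$P$. If the
perturbation is small, then still $\alpha\leq\iota^*\beta$, and by the
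Arzel\`a--Ascoli theorem there is no contractible orbit of period at
most~$\ell$. Choose $S>0$ with $\rme^S\alpha\geq T\iota^*\beta$ on~$C$.

Choose a hypersurface $U\supset P$ tangent to $\ker\alpha$ along~$P$. In
the flow box coordinates $(y,z)\in U\times\R$ near $P$ we have
$\alpha=\rmd z+\lambda_U$. The form $\lambda_U$ vanishes at the points
of~$P$, so its Liouville vector field satisfies
$|Y_U(y)|\leq\mathrm{const}\cdot\dist(y,P)$. There is a closed box
$R_1=U_1\times[-\varepsilon_1,\varepsilon_1]$ around~$P$, disjoint
from~$C$, such that no Reeb trajectory leaving $R_1$ returns to it within
time~$\ell$. Indeed, otherwise we could fix $\varepsilon_1$ and shrink
$U_1$ to $P$ to obtain a chord.

Let $g_0\co\R\rightarrow[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$
and to $1$ on $[-1,\infty)$. For small $\eta>0$, the function
\[ g=g_0\Bigl(\eta\log\sqrt{\dist(y,P)^2+z^2}\Bigr)\]
equals $1$ near $\partial R_1$, and we extend it by $1$ over~$M$. It
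vanishes near a smaller closed box
$R_0=U_0\times[-\varepsilon_0,\varepsilon_0]$ around~$P$. The estimate for
$Y_U$ gives $|\rmd g(Y_U)|\leq\mathrm{const}\cdot\eta$, so we may assume
$S\,|\rmd g(Y_U)|<1$.

Put $\alpha_s=\rme^{sSg}\alpha$. Its Reeb vector field is the contact
vector field with $\alpha$-Hamiltonian $f=\rme^{-sSg}$. In $R_1$ this has
the $z$-component
\[ f-\rmd f(Y_U)=f\cdot\bigl(1+sS\,\rmd g(Y_U)\bigr)>0.\]
Outside $R_1$ it is the Reeb vector field of $\alpha$, slowed down by a
constant factor. This has two consequences for trajectories of $\alpha_s$
of length at most~$\ell$. First, a closed one cannot meet~$R_1$. So it is
an orbit of $\alpha$ of period at most~$\ell$, and not contractible.
Secondly, a trajectory that leaves $R_0$ cannot return to it. For it
leaves at $z=\varepsilon_0$ and would have to enter at $z=-\varepsilon_0$,
which requires leaving and re-entering~$R_1$.

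Choose a contact form $\beta_0\leq\beta$ on $N$ equal to $\iota_*\alpha$
near the compact set $\iota(M\setminus\Int R_0)$. Extend
$g\circ\iota^{-1}$ by zero over~$N$, and let $\beta_s=\rme^{sSg}\beta_0$.
Then (i) holds. If a closed orbit of $\beta_s$ of period at most $\ell$
meets $\iota(M\setminus R_0)$, it stays there by the second observation.
By the first observation and Lemma~\ref{lem:injective}, it is not
contractible in~$W$. Near the complement of $\iota(M\setminus R_0)$ we
have $\beta_s=\beta_0$. This proves~(ii).
\end{proof}

\section{Floer cohomology of the cobordism}
\subsection{Definition of the groups}
A \emph{Hamiltonian} is a smooth function $H$ on $S^1\times\hW$ which, far
out on each end, depends on $t\in S^1$ only. Its mean over $t$ is called
its \emph{value} at that end. By an \emph{orbit} of $H$ we mean a
contractible $1$-periodic orbit, that is, a contractible critical point of
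the action
\[ x\longmapsto\int_0^1H(t,x(t))\,\rmd t-\int_{S^1}x^*\lambda.\]
The critical values form the \emph{spectrum}, a closed and nowhere dense
set. Suppose $H=h(r)$ for a Liouville coordinate~$r$. Then the orbits lie
on the levels where $|h'(r)|$ is zero or the period of a Reeb orbit
contractible in~$W$, and their action is $h(r)-rh'(r)$.

Let $I=(a,b)$ be a bounded interval and $\LL$ a local system of abelian
groups on~$W$. Suppose first that $a,b$ are not in the spectrum, and that
the values of $H$ at all ends exceed~$b$. Then $HF^I(H;\LL)$ is the Floer
cohomology generated by the orbits with action in $I$ of a small
perturbation of~$H$. The differential increases the action. An orbit $x$
contributes the stalk $\LL_{x(0)}$, and a Floer cylinder $u$ acts by
parallel transport along $u(\,\cdot\,,0)$. We ignore gradings, and we omit
$\LL$ if it is $\Z$ or clear from the context.

\subsection{Compactness}
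By Lemma~\ref{lem:injective}, $\partial_-W$ has a contact form none of
whose periodic Reeb orbits is contractible in~$W$. We use almost complex
structures that are cylindrical on the ends, at the negative ends with
respect to this form. Far out on the ends, solutions of the Floer equation
are then holomorphic. The constant orbits there lie above the action
window and play no part.

There is no bubbling by exactness, and the maximum principle applies at
the positive end. At the negative ends we use \cite[Theorem~5.3]{afm15},
which needs no non-degeneracy assumption. It concerns a sequence of
compact holomorphic curves in a symplectisation, without constant
components, with bounded genus and Hofer energy, and with boundaries above
a fixed level. If these curves are not uniformly bounded from below, then
a subsequence contains cylinders that converge, up to translation, to the
cylinder over a periodic Reeb orbit.

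Apply this to the parts of Floer cylinders or pairs of pants that lie
below a common regular level far down the negative ends. Their Hofer
energy is bounded in terms of the Floer energy by Stokes's theorem. Since
the asymptotic orbits are contractible and the genus is zero, every loop
in the domain is mapped to a contractible loop. So the limiting Reeb orbit
would be contractible in~$W$, which is impossible. Hence solutions of
bounded energy stay in a compact set, and the usual constructions apply.

\subsection{Properties of the groups}
We use the following standard facts; see \cite{flho94} and
\cite[Section~4]{bps03} for the first two, and
\cite{schw00,vite99,ritt13,cioa18} for the others.
\begin{itemize}
\item[(F1)] For $H\leq H'$ there are functorial continuation maps
$HF^I(H)\rightarrow HF^I(H')$. They commute with the maps
$HF^{(a,b)}\rightarrow HF^{(a',b')}$, defined for $a'\leq a$, $b'\leq b$.
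\item[(F2)] Let $H_s$ be a smooth monotone family whose Hamiltonian vector
fields are supported in a fixed compact set. If the spectrum near $[a,b]$
does not depend on~$s$, the continuation map is an isomorphism.
\item[(F3)] For autonomous $H$ there is a pair-of-pants product
\[ HF^{(a,b)}(H)\otimes HF^{(a,b)}(H;\LL)\longrightarrow
HF^{(2a,a+b)}(2H;\LL),\]
which commutes with the maps in~(F1).
\item[(F4)] Let $a<0<b$. Suppose $H\geq0$ is autonomous, $H^{-1}(0)$ is a
submanifold of codimension zero, and its points are the only orbits with
action in $[a,b]$. Then $HF^I(H;\LL)\cong H^*(H^{-1}(0);\LL)$. Between
groups of this kind, continuation is restriction and the product is the
cup product.
\end{itemize}
In (F3), parallel transport across a pair of pants is unambiguous because
all loops in it have contractible image. In (F4) the window can be shrunk
at will. So only solutions of small energy near $H^{-1}(0)$ contribute,
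where $H$ is $C^2$-small and Floer theory reduces to Morse theory.

We extend the definition in two ways. If $a$ or $b$ is in the spectrum, we
put
\begin{equation}
\label{eqn:limit}
HF^I(H)=\varinjlim_{\varepsilon\searrow0}HF^I(H-\varepsilon),
\end{equation}
with $\varepsilon$ generic; this formula then holds for all~$H$. Secondly,
we allow any values at the negative ends. In that case we add to $H$ a
function of the Liouville coordinate that, far down these ends, climbs
from zero to a large constant without intermediate critical points. The
only new orbits are constants of action greater than~$b$. By (F2), the
group does not depend on this function. Properties (F1)--(F4) persist.

Let $a<0<b$, and let $H\geq0$ be autonomous. There is a Hamiltonian
$H_-\leq H$ that vanishes except far out on the positive end, where it
climbs with very small slope to a value greater than~$b$. By (F4) and (F1)
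we obtain a map
\[ c\co H^*(W;\LL)\longrightarrow HF^I(H;\LL).\]
It is independent of $H_-$ and commutes with continuation.

\subsection{Symplectic cohomology}
Let $a<0<b$. For the closed sets $A\subset\hW$ below we define, following
Floer and Hofer~\cite{flho94},
\[ SH^I(A;\LL)=\varinjlim HF^I(H;\LL),\]
where $H$ runs over the autonomous Hamiltonians $H\geq0$ that vanish near
$A$ and have value greater than $b$ at the positive end. Inclusions of
sets induce restriction maps, which respect the products from~(F3).

Let $X$ be one of $X_1$, $X_2$, $X_1\sqcup X_2$, or its image under
some~$\phi^t$. Let $r$ be the Liouville coordinate with
$\partial_+X=\{r=1\}$. A cofinal family for $X$ consists of functions
$h(r)$ that vanish for $r\leq1+\delta$, are convex up to $r=1+2\delta$,
have slope $\mu$ up to $r=R$, are concave up to $r=R+1$, and are constant
on the rest of~$\hW$. Here $\mu$ has distance $\eta>0$ from zero and from
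all Reeb periods. The orbits with $r\geq R$ have action at least
$\mu(R-2)-(R+1)(\mu-\eta)$, and we take $R$ so large that this
exceeds~$b$. The non-constant orbits in the convex part have action at
most minus the shortest period.

It follows that $SH^I(X;\LL)$ is independent of $b>0$, and that it equals
$H^*(X;\LL)$ for $a$ close to zero. This defines a multiplicative map
$c\co H^*(X;\LL)\rightarrow SH^I(X;\LL)$. By (F4) it is compatible with
restriction and with the map $c$ for~$W$.

If $X$ is a Liouville domain, then $\pi_1(X)$ injects into $\pi_1(W)$, and
the limit of $SH^{(a,b)}(X)$ for $a\rightarrow-\infty$ is the usual
group~$SH^*(X)$. The restriction maps are Viterbo's transfer maps; see
\cite{vite99} and \cite[Sections 2 and~5]{cioa18}. In particular,
$SH^*(X)\rightarrow SH^*(\phi^{-t}(X))$ is an isomorphism for $t\geq0$.

\begin{lem}
\label{lem:split}
Restriction is an isomorphism
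\[ SH^I(X_1\sqcup X_2;\LL)\longrightarrow
SH^I(X_1;\LL)\oplus SH^I(X_2;\LL).\]
\end{lem}

\begin{proof}
Take $H$ from the cofinal family for $X_1\sqcup X_2$. Let $H^i\geq H$
equal $H$ on $\hX_i$ and $\max H$ elsewhere. With compatible
perturbations, the generators for $H$ are the disjoint union of those for
$H^1$ and~$H^2$. The stationary continuation cylinders give the identity
on generators, and all others strictly increase the action. So the
continuation map is an isomorphism of complexes.
\end{proof}

\subsection{The core of the handle}
The next lemma is our version of Cieliebak's theorem. Its proof uses the
displacement argument familiar from energy--capacity inequalities,
cf.~\cite{schw00}.

\begin{lem}
\label{lem:core}
The restriction $SH^I(Z;\LL)\rightarrow SH^I(X_1\sqcup X_2;\LL)$ is an
isomorphism.
\end{lem}

\begin{proof}
Fix $H_0=h(r)$ in the cofinal family for $X_1\sqcup X_2$, and a small
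$\varepsilon>0$. In the coordinates of (H3), $H_0$ is a function~$f(v)$.
Put $D=[-3,3]\times[-d,d]$ with $d=2+\max|f'|$, and apply (H3) to a
slightly larger rectangle.

Since $2q<\dim V$, general position yields an arbitrarily small, compactly
supported function on $V'$ whose time-one map $\psi$ displaces~$Q$. Then
$\psi$ displaces a compact neighbourhood $V''$ of~$Q$. Cut off this
function outside $V'\times D$ and subtract a constant, to obtain an
autonomous Hamiltonian $F\co\hW\rightarrow[-\varepsilon,0]$. Let
$\chi\co\hW\rightarrow[0,1]$ be any smooth function equal to $1$ near
$\gamma$ and supported in $V''\times[-2,2]\times[-1,1]$. Put
$H_s=(1-s\chi)H_0$, so that $H_1$ vanishes near~$Z$. Finally, let
$\kappa(t)\geq0$ have integral $1$ and support in $[0,\tau]$.

We claim that for small $\tau$ no orbit of any $H_s+\kappa F$,
$s\in[0,1]$, meets $\supp\chi$. Otherwise, letting $\tau\rightarrow0$, we
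find a loop through $\supp\chi$ made up of a time-one trajectory of $F$
and a time-one trajectory of some~$H_s$. In $V'\times D$, the flow of $F$
fixes $(v,w)$. Outside $\supp\chi$, the flow of $H_s$ changes only~$w$,
with speed~$|f'|$. So the loop stays in $V'\times D$. Along the trajectory
of~$H_s$, the $V'$-coordinate either stays in $V''$ or is a constant
$y\notin V''$. The first case contradicts $\psi(V'')\cap V''=\emptyset$.
In the second case $\psi$ fixes~$y$. Since $F$ is autonomous, $\psi$ then
fixes the whole trajectory of~$y$, which therefore avoids~$V''$. So the
loop misses $\supp\chi$. This contradiction proves the claim.

Thus the spectrum of $H_s+\kappa F$ does not depend on~$s$. The
Hamiltonians $H_s-\varepsilon$ and $H_s-\varepsilon\kappa$ have the same
filtered Floer complex. With (F2) we obtain a map
\[ HF^I(H_0-\varepsilon)\longrightarrow HF^I(H_0+\kappa F)
\xleftarrow{\ \cong\ }HF^I(H_1+\kappa F)\longrightarrow HF^I(H_1).\]
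By (F1), its composition with continuation from $HF^I(H_1-\varepsilon)$,
or with continuation to $HF^I(H_0)$, is again a continuation map.

By \eqref{eqn:limit}, each class in $SH^I(X_1\sqcup X_2)$ comes from some
$HF^I(H_0-\varepsilon)$, and hence from $HF^I(H_1)$. This proves
surjectivity. A class in the kernel comes from some $HF^I(H-\varepsilon)$,
with $H$ vanishing near~$Z$. After decreasing $\varepsilon$, it dies in
$HF^I(H_0-\varepsilon)$ for some $H_0\geq H$. Choose $\chi$ with support
in $\{H=0\}$. Then $H\leq H_1$, and the class dies in $HF^I(H_1)$.
\end{proof}

\section{The two idempotents}
For $L>0$ we now write $I=(-L,2L)$ and $I'=(-2L,L)$. The product of two
classes in the window $I$ lies in the window~$I'$.

\subsection{Restricting Floer classes to $K$}

\begin{prop}
\label{prop:rho}
Let $H$ be one of the Hamiltonians defining $SH^I(Z)$. There are
homomorphisms
\[ \rho\co HF^I(H;\LL)\longrightarrow H^*(K;\LL),\qquad
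\rho'\co HF^{I'}(2H;\LL)\longrightarrow H^*(K;\LL),\]
defined for all~$\LL$, with the following properties:
\begin{itemize}
\item[(i)] $\rho(c(x))=x|_K$ for $x\in H^*(W;\LL)$.
\item[(ii)] $\rho'(y\cdot y')=\rho(y)\cup\rho(y')$ for $y\in HF^I(H)$ and
$y'\in HF^I(H;\LL)$.
\item[(iii)] If $X_i$ is a Liouville domain, the image of $y\in HF^I(H)$
in $SH^*(X_i)$ equals $c\bigl(\rho(y)|_{X_i}\bigr)$.
\end{itemize}
\end{prop}

\begin{proof}
For a contact form $\beta$ on~$N$, define $r_\beta$ by
$\lambda=r_\beta\beta$ on the cone over~$N$, and as zero elsewhere.

\vspace{1mm}

(1) By (H1), the support of $H$ lies in the cone over~$N$, and it is
compact apart from the positive end. So we can choose $\beta$ with
$\supp H\subset\{r_\beta\geq2\}$. Let $h$ be non-decreasing, zero on
$[0,1]$, and equal to $\max H$ on $[2,\infty)$. Then $H\leq h(r_\beta)$.
Put $\mu=\max h'$.

For $k=1,2$ and \emph{any} contact form $\beta'$ on~$N$, all orbits of
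$kh(r_{\beta'})$ have action at least $-2k\mu$. Moreover, the spectrum is
determined by the periods up to $2\mu$ of those Reeb orbits of $\beta'$
that are contractible in~$W$.

\vspace{1mm}

(2) By \eqref{eqn:shadow} there are compact submanifolds $K',K''$ of
codimension zero with $K\subset\Int K'$ and $K'\subset\Int K''$, such that
$K''\setminus K'$ is a collar and $K''$ misses the cone over~$B$. Let
$G_0\co\hW\rightarrow[0,1]$ have zero set~$K'$, equal $1$ outside~$K''$,
and have no critical values other than $0$ and~$1$. Put
\[ G=(2\mu+3L)\,G_0\circ\phi^{-t}.\]
The flow of $G$ is conjugate to that of $\rme^{-t}(2\mu+3L)G_0$. Fix $t>0$
so large that $G$ and $2G$ have only constant orbits. Then choose $T$ with
$r_\beta<T$ on $\phi^t(K'')$.

\vspace{1mm}

(3) Apply Proposition~\ref{prop:inflate} with this $T$ and $\ell=2\mu$,
and write $H_s=h(r_{\beta_s})$. This family is non-increasing, and
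$H\leq H_0$. By~(1), the spectra of $H_s$ and $2H_s$ do not depend on~$s$.

The set $\phi^t(K'')$ meets the cone over $N$ only in the cone
over~$\iota(C)$, where $r_{\beta_1}\leq r_\beta/T$. Hence $H_1$ vanishes
near $\phi^t(K'')$, and outside this set $G$ is constant. So the zero set
of $k(H_1+G)$ is $\phi^t(K')$, and all other orbits have action at
least~$3L$. By (F2) and (F4) we have maps
\[ HF^I(H)\longrightarrow HF^I(H_0)\xleftarrow{\ \cong\ }HF^I(H_1)
\longrightarrow HF^I(H_1+G)\cong H^*\bigl(\phi^t(K')\bigr).\]
We identify the last group with $H^*(K')$ by the flow and restrict to~$K$.
This defines~$\rho$. Doubling the Hamiltonians and using $I'$
defines~$\rho'$.

\vspace{1mm}

(4) Property (i) follows from (F4) if we choose $H_-$ below all four
Hamiltonians. Property (ii) follows from (F3) and~(F4).

For (iii), recall that $X_i\subset K$. For large $\tau$, all four
Hamiltonians vanish near $X'=\phi^{-\tau}(X_i)$, so all four groups map
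compatibly to $SH^I(X')$. The last group is unchanged if we move the lower
end of the window close to zero. By (F4), its map to $SH^I(X')$ is
therefore restriction to $X'$ followed by~$c$. So the two classes in (iii)
agree in $SH^*(X')\cong SH^*(X_i)$.
\end{proof}

\subsection{Essential cobordisms}
We call $X_i$ \emph{essential} if at least one of the following holds:
\begin{itemize}
\item[(E1)] For some $\LL$ there is a class $x\in H^*(W;\LL)$ with
$x|_{X_{3-i}}=0$ and $x|_K\neq0$.
\item[(E2)] $X_i$ is a Liouville domain with $SH^*(X_i)\neq0$.
\end{itemize}

\begin{prop}
\label{prop:dichotomy}
\begin{itemize}
\item[(i)] At most one of $X_1,X_2$ is essential.
\item[(ii)] If $Q$ is a point and $X_1$ is an essential Liouville domain,
then the map $c\co H^*(X_1)\rightarrow SH^*(X_1)$ is an isomorphism.
\end{itemize}
\end{prop}

\begin{proof}
Let $1_i\in H^0(X_1\sqcup X_2)$ be the characteristic function of~$X_i$.
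By Lemma~\ref{lem:core} there is a unique $e_i\in SH^I(Z)$ that restricts
to $c(1_i)$. Lemmas \ref{lem:split} and~\ref{lem:core} and the
multiplicativity of $c$ give
\begin{equation}
\label{eqn:idempotent}
e_1+e_2=c(1),\qquad e_1\cdot e_2=0,
\end{equation}
and, for $x\in H^*(W;\LL)$,
\begin{equation}
\label{eqn:kill}
e_i\cdot c(x)=0\quad\text{if}\quad
c(x|_{X_i})=0\ \text{in}\ SH^{I'}(X_i;\LL).
\end{equation}
Each argument below uses finitely many classes and relations in the direct
limits $SH^I(Z)$ and $SH^{I'}(Z)$. We realise them in $HF^I(H)$ and
$HF^{I'}(2H)$ for a single~$H$, and apply Proposition~\ref{prop:rho}. By
\eqref{eqn:idempotent}, $\rho(e_1)$ and $\rho(e_2)$ are complementary
idempotents in $H^*(K;\Z)$. Since $K$ is connected and classes of positive
degree are nilpotent, one of them is $1$ and the other is~$0$.

We claim that $\rho(e_i)=1$ if $X_i$ is essential. For $x$ as in (E1),
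relation \eqref{eqn:kill} gives $\rho(e_{3-i})\cup x|_K=0$, so
$\rho(e_{3-i})\neq1$. In case (E2), the image of $e_i$ in $SH^*(X_i)$ is
the unit, which is non-zero. So $\rho(e_i)\neq0$ by
Proposition~\ref{prop:rho}~(iii). This proves the claim, and hence~(i).

For (ii), a given class in $SH^*(X_1)$ comes from $SH^I(X_1)$ if $L$ is
large. It lifts to $SH^I(Z)$ by Lemmas \ref{lem:split} and~\ref{lem:core}.
By Proposition~\ref{prop:rho}~(iii) it lies in the image of~$c$. Since $Q$
is a point, a class in the kernel of $c$ extends to some $x\in H^*(W)$.
For large $L$ we have $e_1\cdot c(x)=0$ by~\eqref{eqn:kill}. As
$\rho(e_1)=1$, this gives $x|_K=0$, and so $x|_{X_1}=0$.
\end{proof}

\section{Proofs of the theorems}
\subsection{Topological criteria}
In this subsection $Q$ is connected. We state the criteria for~$X_1$; they
hold for $X_2$ by symmetry.

\begin{lem}
\label{lem:homology}
The cobordism $X_1$ is essential if it is of type~A and
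$H_j(Q)\rightarrow H_j(X_1)$ is not onto for some~$j$, or if it is of
type~B and $H_j(Q)\rightarrow H_j(M_1)$ is not onto for some $j\leq n$.
\end{lem}

\begin{proof}
By the Mayer--Vietoris sequence, a class on $X_1$ that vanishes on $Q$
extends to a class on $W$ that vanishes on~$X_2$. So it suffices to find
such a class which is non-zero on~$K_1$.

For type~A put $A=H_j(X_1,Q)$. By the universal coefficient theorem, some
class in $H^j(X_1,Q;A)$ evaluates as the identity of~$A$. Its image in
$H^j(X_1;A)=H^j(K_1;A)$ evaluates as the non-zero map
$H_j(X_1)\rightarrow A$.

For type~B choose in the same way a class in
$H^j(M_1,Q;A)=H^j(\oM,M_2;A)$, with $A=H_j(M_1,Q)$, and pull it back to
$X_1\simeq M$ by~$p$. It vanishes on~$Q$. It is non-zero on~$K_1$, because
$H_j(K_1)\rightarrow H_j(M_1)$ is onto by general position.
\end{proof}

\begin{lem}
\label{lem:pi}
The cobordism $X_1$ is essential if $\pi_1(K_1)$ and $\pi_1(Q)$ have
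different images in $\pi_1(X_1)$.
\end{lem}

\begin{proof}
Write $\Pi=\pi_1(W)$ and $\Pi_i=\pi_1(X_i)$. By Lemma~\ref{lem:injective},
$\Pi$ is the amalgamated product $\Pi_1*_\Lambda\Pi_2$, where $\Lambda$ is
the image of $\pi_1(Q)$. Let $\Gamma_i$ be the image of $\pi_1(K_i)$, so
that $\Lambda\subset\Gamma_i\subset\Pi_i$ and $\Gamma_1\neq\Lambda$. Define
$\LL$ by the augmentation sequence
\[ 0\longrightarrow\LL\longrightarrow\Z[\Pi/\Pi_2]\longrightarrow\Z
\longrightarrow0,\]
and let $x\in H^1(W;\LL)$ be the image of $1\in H^0(W;\Z)$ under the
connecting homomorphism. Then $x$ vanishes on a connected subspace if and
only if the fundamental group of that subspace fixes an element of
augmentation~$1$. In particular, $x|_{X_2}=0$.

To see that $x|_K\neq0$, regard $\Pi/\Pi_2$ as a set of vertices of the
Bass--Serre tree. If $\Gamma_2\neq\Lambda$, choose
$g_i\in\Gamma_i\setminus\Lambda$. Then $g_1g_2$ acts hyperbolically on the
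tree. It has no finite orbit, and fixes only $0\in\Z[\Pi/\Pi_2]$.

If $\Gamma_2=\Lambda$, then $\Gamma_1=\Pi_1$. This is clear for type~A.
For type~B, the injectivity of $\iota_*$ shows that $\pi_1(M_2)$ and
$\pi_1(Q)$ have the same image in $\pi_1(M)$, so that $\pi_1(M_1)$ maps
onto $\pi_1(M)\cong\Pi_1$. Now the stabiliser in $\Pi_1$ of any vertex in
$\Pi/\Pi_2$ is contained in a $\Pi_1$-conjugate of~$\Lambda$. So each
$\Pi_1$-orbit is infinite or has length divisible by $[\Pi_1:\Lambda]>1$.
Again no element of augmentation $1$ is fixed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sum}}
Suppose that neither summand has both properties. If $M_i$ violates~(a),
choose $X_i$ of type~B. It is essential by Lemma \ref{lem:homology}
or~\ref{lem:pi}.

Otherwise $M_i$ violates~(b), and in particular it is simply connected. We
then choose $X_i$ of type~A. If $M_i$ is hypertight, we take its
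half-symplectisation, which is essential by Lemma~\ref{lem:homology} with
$j=2n+1$. If not, we take a filling that violates~(b). It is essential by
Lemma~\ref{lem:homology}, Lemma~\ref{lem:pi}, or~(E2).

We are in case (ii) of Lemma~\ref{lem:injective}, and both $X_1$ and $X_2$
are essential. This contradicts Proposition~\ref{prop:dichotomy}~(i).
\qed

\subsection{Proof of Theorem~\ref{thm:connected}}
Let $\Sigma$ be the summand provided by Theorem~\ref{thm:sum} when $Q$ is
a point. Its fundamental group injects into $\pi_1(M_1)*\pi_1(M_2)$, so it
is trivial. Moreover $H_j(\Sigma)=0$ for $1\leq j\leq n$. By Poincar\'e
duality $\Sigma$ is a homotopy sphere, and by Smale's theorem it is
homeomorphic to~$S^{2n+1}$. Theorem~\ref{thm:sum}~(b) now gives~(c). It
also shows that every Liouville filling is contractible with $SH^*=0$. A
compact contractible manifold of dimension at least six with simply
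connected boundary is a ball by the $h$-cobordism theorem.
\qed

\subsection{Proof of Theorem~\ref{thm:universal}}
Suppose that $M_1\# M_2$ is hypertight. Take $X_1=X$, and $X_2$ of type~B.
This is case (iii) of Lemma~\ref{lem:injective}. By
Proposition~\ref{prop:dichotomy}~(ii), $X$ is not essential. So
$SH^*(X)=0$, and $X$ is contractible by Lemmas \ref{lem:homology}
and~\ref{lem:pi}. Its boundary is simply connected by the assumption
on~$\pi_1$. Hence $X$ is a ball.
\qed

\subsection{Proof of Theorem~\ref{thm:self}}
Suppose that the sum of $M'$ with itself along two copies of $Q$ is
hypertight. Then so is its double cover $M=M_1\#_{Q\sqcup Q}M_2$, where
$M_1,M_2$ are copies of~$M'$. Take both $X_i$ of type~B, which is case (i)
of Lemma~\ref{lem:injective}.

Both $K_i$ and its complement in $\partial_+X_i\cong M$ are connected, and
$\partial K_i$ is disconnected. So a component of $\partial K_i$ is a
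non-separating hypersurface in~$M$, and some class in $H^{2n}(X_i;\Q)$ is
non-zero on it. This class vanishes on $Q\sqcup Q$ for dimensional
reasons, so it extends to a class as in~(E1). Thus both $X_i$ are
essential, contrary to Proposition~\ref{prop:dichotomy}~(i).
\qed

\begin{rem}
\label{rem:critical}
Theorem~\ref{thm:sum} fails for $\dim Q=n$. Let $S$ be the product of a
closed surface of genus two with $T^{n-1}$. Split it along $Q=T^n$ into
two copies $S_1,S_2$ of the product of a one-holed torus with~$T^{n-1}$.
Add to the Liouville vector field of $T^*S$ the Hamiltonian lift of a
vector field supported near $Q$ and equal to $-v\,\partial_v$ close to it,
where $v$ is a normal coordinate. This produces the model of
Section~\ref{subsection:handle}. So the unit cotangent bundle of $S$ is
the sum, along a Legendrian~$Q$, of the boundaries $M_i$ of the disc
cotangent bundles of the~$S_i$. It is hypertight, since $S$ has a metric
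of non-positive curvature. But the image of each $\pi_1(M_i)$ in
$\pi_1(S)$ is non-abelian, so both summands violate~(a).
\end{rem}

\begin{rem}
\label{rem:limits}
Theorem~\ref{thm:connected}~(b) gives no information about a spherical
summand without Liouville fillings, such as the tight spheres
of~\cite{bgmz}. Identifying $\Sigma$ in general would also settle a
question about symplectomorphisms. For a compactly supported
symplectomorphism $\psi$ of~$\R^{2n}$, let $\Sigma_\psi$ be the contact
open book with page a ball and monodromy~$\psi$. It is diffeomorphic to
the twisted sphere defined by~$\psi$, and
$\Sigma_\psi\#\Sigma_{\psi^{-1}}$ is the standard contact sphere. So every
hypertight $M$ decomposes as $(M\#\Sigma_{\psi^{-1}})\#\Sigma_\psi$. Hence
`homeomorphic' in Theorem~\ref{thm:connected}~(a) can be replaced by
`diffeomorphic' only if no such $\psi$ defines an exotic sphere.
\end{rem}

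\end{document}
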